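# Monopoles of All Types in $N$-Body Problems

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider every way of modelling the $N$-body problem in dimension $d\ge2$ by identifying particle labels and mirror images, together with the monopole that each model carries. The types correspond to conjugacy classes of subgroups of $S_N\times C_2$ if $d<N$, and of $S_N$ otherwise. For three bodies this gives fourteen types, where twelve had been listed. We determine which models have a global section, and the quantization condition of every planar model.

Our main result concerns the least number of charts that a monopole requires. For each fixed $d$ and every model, this number is $dN/2-O(\log N)$. It is exactly $N-1$ in 2-$d$. In 3-$d$ it is exactly $\lfloor(3N-7)/2\rfloor$ for infinitely many $N$, including all $N\le8$.

Physics keywords: monopoles, $N$-body problem, body frames, indistinguishability.

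Mathematics keywords: Shape Theory, orbifolds, Schwarz genus, Adams filtration.

## 1 Introduction

Dirac's monopole needs two charts, because no single gauge is regular everywhere. The same obstruction arises in Mechanics. Configurations of $N$ bodies fibre over their shapes, a gauge is a choice of body frame, and a Dirac string is a set of shapes at which that frame fails [2, 3]. For three bodies in the plane, this fibration is the Hopf bundle over Kendall's shape sphere [4].

Anderson [1] studied how the 3-body monopole changes when labels or mirror images are identified. He listed eight types in 2-$d$ and four in 3-$d$, giving for each its Chern integral and whether it takes one chart or two. He proposed planar $N$-a-gons as an extension, and discussed discrete quotients for larger $N$ in [5].

For more bodies in 3-$d$, the results known to us say that one chart is not enough. Iwai [2] showed that the bundle is nontrivial for $N\ge4$, and Littlejohn et al. [6] analysed the 4-body frame singularities. Mitchell and Littlejohn [7] asked what constrains the placement of these singularities for $N\ge5$. Dym, Lawrence and Siegel [8] decided in every dimension whether labelled configurations admit a continuous choice of representative. Baris [9] recently found the exact number of charts needed to choose a *labelling* of distinct points. We treat the corresponding problem for choosing an *orientation*.

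Sec 3 classifies the models for all $N$ and $d$ (Theorem 1), correcting twelve to fourteen at $N=3$. It also finds all models with a global section (Theorem 2). Sec 4 gives the planar Chern integrals and quantization conditions (Theorem 3).

Secs 5 and 6 prove the main result (Theorem 4). For every model $\Gamma$ and $N\ge d$, the chart number satisfies
$$
\frac{d(N-d)}2-C_d\log N\ \le\ g(N,d;\Gamma)\ \le\ \Big\lfloor\frac{d(N-d)}2\Big\rfloor+1 .
$$
The upper bound is attained in 2-$d$, and infinitely often in 3-$d$. For instance, any three body frames for five bodies in space fail simultaneously at some non-collinear shape, whereas four suitable frames do not.

The upper bound adapts Schwarz's dimension estimate [10]; the lower bounds are the substantial part. They use an explicit family of shapes parametrized by a Dold manifold [11], and Ostrand's multiple covers [12] as used in category theory by Dranishnikov [13]. The idea of recovering even binomial coefficients in Brown–Peterson cohomology comes from the non-immersion theorems of Astey and Davis [14]. Appendices A and B supply the topology and algebra.

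## 2 Continuous quotients for $N$ particles

**Structure 1** Take $N\ge3$ unit masses in $\mathbb R^d$, with $d\ge2$, and put $n=N-1$. The mass-weighted Jacobi vectors are the columns $X_1,\dots,X_n$ of a $d\times n$ matrix $X$. *Preshape space* and *shape space* are
$$
\mathfrak P=\{X:\operatorname{tr}X^TX=1\},\qquad \mathfrak S=\mathfrak P/SO(d).
$$
We rescale nonzero matrices into $\mathfrak P$ without comment. As in [1], all collisions but the maximal one are included. Relational space is the cone over $\mathfrak S$, so our results apply to it away from the cone point.

**Structure 2** The Gram matrix $G=X^TX$ carries the same information as the separations $r_{IJ}$. It determines the shape up to the mirror map $\mu$.

The shapes of maximal rank form a dense manifold $\Omega$. This is connected unless $d=n$, when it has two components exchanged by $\mu$. If $d<N$, then $\mu$ acts freely on $\Omega$. If $d\ge N$, it acts trivially on $\mathfrak S$.

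**Structure 3** For $N\ge d$, rotations act freely on the matrices of rank at least $d-1$. Their shapes form the *principal stratum* $\mathfrak B$. The *monopole bundle* is the resulting principal $SO(d)$-bundle over $\mathfrak B$, and $w_2,w_3,\dots$ denote its Stiefel–Whitney classes. In 2-$d$, $\mathfrak B=\mathfrak S=\mathbb{CP}^{N-2}$. In 3-$d$, $\mathfrak B$ consists of the non-collinear shapes.

**Remark 1** If $N>d$, then $w_2\ne0$. To see this, let $T$ run over the planar triangles and pad $\operatorname{diag}(1_{d-2},T)$ with zero columns. Over the resulting sphere of shapes, the monopole bundle is the stabilized Hopf bundle.

## 3 Discrete quotients for $N$ particles

### 3.1 The types

**Definition 1** Let $\mathfrak G=S_N\times\langle\mu\rangle$ if $d<N$, and $\mathfrak G=S_N$ otherwise. This group acts faithfully on $\mathfrak S$. A *model* is a subgroup $\Gamma\le\mathfrak G$, and its shape space is $\mathfrak S/\Gamma$.

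Two models have the same *type* if their actions are conjugate under an isometry of $\mathfrak S$ that permutes the binary collision loci $\mathfrak S_{IJ}=\{r_{IJ}=0\}$.

**Theorem 1** The types correspond bijectively to the conjugacy classes of subgroups of $\mathfrak G$.

*Proof.* We show that any such isometry $\phi$ lies in $\mathfrak G$. The distance from a shape to $\mathfrak S_{IJ}$ is $\arcsin(r_{IJ}/\sqrt2)$. So $\phi$ permutes the functions $r_{IJ}$, by some permutation $\tau$ of the pairs.

For $N=3$, every $\tau$ is a relabelling. For $N\ge4$, three distinct pairs form a triangle exactly when the intersection of two of their loci lies in the third. Thus $\tau$ preserves triangles, and hence overlapping of pairs. It therefore permutes the maximal families of mutually overlapping pairs other than triangles. Each such family consists of the pairs containing one given label, so $\tau$ is a relabelling. (This is Whitney's line graph argument [15].)

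After undoing the relabelling, $\phi$ sends each shape to itself or its mirror image. If $d\ge N$, we are done. Otherwise the choice is locally constant on $\Omega$. When $\Omega$ has two components, injectivity forces the same choice on both. By density, $\phi$ is $1$ or $\mu$. $\square$

### 3.2 The fourteen 3-body cases

Let $\epsilon=(12)$, let $\rho$ be a 3-cycle, and let $X_1$ join particles 1 and 2. The Hopf coordinates on the planar shape sphere are
$$
\big(2X_1\cdot X_2,\ \ 2X_1\times X_2,\ \ |X_1|^2-|X_2|^2\big).
$$
Here $\mu$ reflects in the collinear equator and $\rho$ rotates about the equilateral axis. Since $\epsilon$ reverses $X_1$, it changes two signs and is a *half-turn*. This action and its subgroups are familiar in Celestial Mechanics [16].

The ten conjugacy classes are as follows. The last two columns anticipate Theorems 2 and 3.

| $\Gamma$ | $\mathfrak S/\Gamma$ | This space in [1] | Global section | Strength quantum |
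|---|---|---|---|---|
| $1$ | sphere | 1 | no | 1 |
| $\langle\mu\rangle$ | hemisphere, collinear edge | 1′ | yes | 1 |
| $\langle\epsilon\mu\rangle$ | hemisphere, isosceles edge | E | yes | 1 |
| $\langle\epsilon\rangle$ | sphere, cone orders 2, 2 | absent | no | 2 |
| $\langle\epsilon,\mu\rangle$ | quadrant | E′ | yes | 2 |
| $\langle\rho\rangle$ | sphere, cone orders 3, 3 | A | no | 3 |
| $\langle\rho,\mu\rangle$ | disc, cone order 3 | A′ | no | 3 |
| $\langle\rho,\epsilon\mu\rangle$ | lune of angle $\pi/3$ | S | yes | 3 |
| $\langle\rho,\epsilon\rangle$ | sphere, cone orders 2, 2, 3 | absent | no | 6 |
| $S_3\times C_2$ | half of that lune | 0 | yes | 6 |

For $d\ge3$, $\mathfrak S$ is a hemisphere on which $\epsilon$ acts as a reflection. The four classes are $1$, $\langle\epsilon\rangle$, $\langle\rho\rangle$ and $S_3$, bringing the total to **fourteen**.

**Remark 1** In [1], spaces E and S are attributed to relabelling alone. They arise when transpositions are accompanied by a mirror reflection. Relabelling alone gives the two closed orbifolds marked absent.

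### 3.3 Global sections

**Definition 2** A *global section* is a continuous right inverse of $\mathfrak P\to\mathfrak S/\Gamma$.

**Theorem 2** A global section exists in exactly the following cases.

i) $d\ge N$ and $\Gamma=1$.

ii) $d=N-1$ and $\Gamma=\langle\mu\rangle$.

iii) $N=3$, and $\Gamma$ is a nontrivial group generated by reflections of the shape sphere or hemisphere.

The cases without relabelling are due to [8].

*Proof.* In i) and ii), send $G$ to $\sqrt G$, padded with zero rows. In iii), a closed chamber maps homeomorphically onto $\mathfrak S/\Gamma$. It lifts to $\mathfrak P$ by contractibility if $d=2$, and by i) if $d\ge3$.

Conversely, Remark 1 of Sec 2 excludes $\Gamma=1$ for $d<N$. In the other cases, we use that a global section induces a section of $\mathfrak S\to\mathfrak S/\Gamma$.

For $N=3$, each remaining quotient has a cone point. The projection there is $z\mapsto z^2$ or $z\mapsto z^3$, which has no local section.

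Let $N\ge4$. We claim that an element with permutation part $\sigma\ne1$ fixes a set of codimension at least 2 in $\Omega$. At a fixed shape, $U=\operatorname{im}G$ is $\sigma$-invariant. The tangent space, with the fixed scale direction added, is
$$
\operatorname{Sym}^2U\oplus\operatorname{Hom}(U,U^\perp).
$$
There are three cases.

- If $U^\perp=0$, this is the permutation representation on pairs. Since $\sigma$ moves at least four pairs, the codimension is at least 2.
- If $U^\perp\ne0$ and $\sigma|_U\ne\pm1$, then $\sigma$ acts nontrivially on both summands.
- If $U^\perp\ne0$ and $\sigma|_U=\pm1$, the second summand contributes at least $\dim U=d\ge2$, because $\sigma$ is not a scalar on $\mathbb R^n$.

So deleting the fixed sets disconnects no component of $\Omega$. On what remains, the projection is a covering, and the image of a section is a union of components. If $d\ne n$, this forces $\Gamma=1$.

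If $d=n$, it forces $|\Gamma|\le2$. The image of the section is compact, so it contains the closure of a component, and with it every collinear shape. It meets each orbit only once, so $\Gamma$ fixes every collinear shape. Taking one with distinct separations gives $\Gamma\le\langle\mu\rangle$. $\square$

**Remark 2** The two 3-body discs with a cone point each have a single orbifold chart, as [1] observes. A frame on that chart is not single-valued on the quotient.

## 4 $N$-a-gonland's monopoles

**Structure 1** Let $d=2$ and $\Gamma^+=\Gamma\cap S_N$. A *$U(1)$ monopole* for $\Gamma$ is a Hermitian line bundle on $\mathbb{CP}^{N-2}$ with an isometric lift of the action. The lift is to be linear on $\Gamma^+$ and antilinear elsewhere, since reflections reverse the sense of rotation. The Hopf line bundle $\mathcal L=\mathcal O(1)$ is an example, under permutation and conjugation of coordinates.

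An *invariant gauge* is a $\Gamma$-invariant unit section over a $\Gamma$-invariant open set.

**Theorem 3**

a) Every $U(1)$ monopole is isomorphic to $\mathcal L^p\otimes\chi$, for a unique strength $p\in\mathbb Z$ and flat twist $\chi\in H^1(\Gamma;U(1))$. Here $\Gamma\setminus\Gamma^+$ acts on $U(1)$ by conjugation. The Chern integral of $c_1^{N-2}$ over $\mathfrak S/\Gamma$ is $p^{N-2}/|\Gamma|$.

b) Invariant gauges exist near every shape if and only if $\chi$ is trivial and $p$ is a multiple of the exponent of $\Gamma^+$.

c) In that case, if $p\ne0$, the least number of invariant gauges covering $\mathfrak S$ is $N-1$.

*Proof.* a) This is the standard classification of equivariant line bundles. After tensoring with $\mathcal L^{-p}$, the bundle is trivial, and its lift is a class in $H^1(\Gamma;C(\mathfrak S,U(1)))$. As $\mathfrak S$ is simply connected, the coefficient module is the product of $U(1)$ and the vector space of real functions of mean zero. The latter has no $H^1$. The integral follows from faithfulness of the action.

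b) By averaging, an invariant gauge exists near $[z]$ exactly when the stabilizer fixes a nonzero vector of the fibre. An antilinear isometry of a complex line always fixes one. So the condition is that the stabilizer in $\Gamma^+$ act trivially. That is, $\chi(\sigma)=\lambda^p$ for every $\sigma\in\Gamma^+$ and every eigenvalue $\lambda$ of $\sigma$ on $\mathbb C^n$.

These eigenvalues are the $l$-th roots of unity for each cycle of length $l$, with a single 1 removed. If $\sigma$ has several cycles, then 1 still occurs. If it is an $N$-cycle, both $e^{2\pi i/N}$ and its square occur. Either way, the condition says that $\chi(\sigma)=1$ and that the order of $\sigma$ divides $p$. A cocycle trivial on $\Gamma^+$ is constant on the other coset, and so is a coboundary.

c) At least $N-1$ gauges are needed, because $c_1^{N-2}\ne0$. For the converse, we build a nowhere-zero invariant section of $(\mathcal L^p)^{\oplus n}$, cell by cell over an equivariant triangulation [17].

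If a cell's stabilizer lies in $\Gamma^+$, the allowed unit vectors form $S^{2n-1}$, and the cell has dimension at most $2n-2$. Otherwise they form $S^{n-1}$. The cell is then fixed by an antiholomorphic isometry, so its dimension is at most $n-1$. No obstruction arises in either case, and the $n$ normalized components are the required gauges. $\square$

**Remark 1** For $N$ identical particles, the strength quantum in b) is $\operatorname{lcm}(1,\dots,N)$.

**Remark 2** Quantization holds in every planar model. The unquantized planar cases of [1] result from imposing no matching condition along the mirror edges.

## 5 Chart numbers, and the $(N,3)$ monopoles

### 5.1 The main result and its upper bound

**Definition 3** Let $N\ge d$. A *chart* is a $\Gamma$-invariant open subset of $\mathfrak B$ over which the monopole bundle is trivial. The frame on it need not be invariant, as with the orbifold charts of [1]. The *chart number* $g(N,d;\Gamma)$ is the least number of charts covering $\mathfrak B$.

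**Theorem 4** For every model $\Gamma$, the following hold.

a) $g(N,d;\Gamma)\le\lfloor d(N-d)/2\rfloor+1$.

b) Equality holds if $d=2$. It also holds if $d=3$ and the binary expansion of $\lfloor(N-3)/2\rfloor$ has no two adjacent 1's.

c) $g(N,d;\Gamma)\ge d(N-d)/2-C_d\log N$, where $C_d$ depends only on $d$.

**Remark 1** A chart for $\Gamma$ is also a chart for the trivial group. So lower bounds need only be proved for $g:=g(N,d;1)$, the Schwarz genus of the monopole bundle. Any $g-1$ placements of the Dirac string have a point of $\mathfrak B$ in common.

*Proof of a).* Let $s_1\ge\dots\ge s_d$ be the singular values of $X$, so that $s_{d-1}>0$. Replace each $s_j$ by $\min(1,s_j/s_{d-1})$, keeping the singular vectors. This map is continuous and commutes with rotations, reflections and relabellings. It therefore suffices to cover $Z/SO(d)$, where $Z$ is its image.

The Gram matrices of $Z$ have the form $\Pi+vv^T$. Here $\Pi$ projects onto a $(d-1)$-plane in $\mathbb R^n$, and $v$ is orthogonal to that plane, with $|v|\le1$. Hence $Z/SO(d)$ is a compact semialgebraic set of dimension
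$$
(d-1)(n-d+1)+(n-d+1)=d(N-d).
$$

A compact semialgebraic set with a semialgebraic action of a finite group has an equivariant triangulation [17]. In its barycentric subdivision, let $U_l$ be the union of the open stars of the barycentres of the simplices of dimensions $2l$ and $2l+1$. Each $U_l$ is $\Gamma$-invariant and deformation retracts onto a graph. As $SO(d)$ is connected, the bundle is trivial over $U_l$. These sets cover, for $0\le l\le\lfloor d(N-d)/2\rfloor$. $\square$

### 5.2 A Dold manifold of non-collinear shapes

**Structure 1** Write $\mathbb R^3=\mathbb C\oplus\mathbb R$. Embed $O(2)$ in $SO(3)$ by letting it act on $\mathbb R$ through the determinant. For unit vectors $\zeta\in\mathbb C^m$ and $y\in\mathbb R^m$, define $m+1$ Jacobi vectors by
$$
X_l=(\zeta_l,\ y_l)\quad(l\le m),\qquad X_{m+1}=\Big(\sqrt{-1}\,\sum_l y_l\zeta_l,\ 0\Big).\tag{1}
$$
This formula is equivariant under phase rotations of $\zeta$ and under $(\zeta,y)\mapsto(\bar\zeta,-y)$, and hence under $O(2)$.

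The configuration is never collinear. For if $X_1,\dots,X_m$ span a line, then $\zeta=\lambda y$ with $|\lambda|=1$. That line is spanned by $(\lambda,1)$, and $X_{m+1}=(\sqrt{-1}\,\lambda,0)$ is nonzero and orthogonal to it.

**Structure 2** For $N\ge m+2$, formula (1), padded with zero columns, thus maps the Dold manifold
$$
P_m=(S^{2m-1}\times S^{m-1})/O(2)
$$
into $\mathfrak B$. The monopole's vector bundle pulls back to $E_3=Q\oplus\det Q$, where $Q$ is the standard plane bundle.

Put $a=w_1(Q)$ and $w=w_2(Q)$. Up to homotopy, $P_m$ is an iterated sphere bundle over $BO(2)$ with mod 2 Euler classes $a^m$ and $w^m$. The Gysin sequences and the Whitney formula give
$$
H^*(P_m;\mathbb F_2)=\mathbb F_2[a,w]/(a^m,w^m),\qquad w_2(E_3)=w+a^2,\qquad w_3(E_3)=aw.\tag{2}
$$

**Proposition 1** Let $d=3$. If $0\le2j\le N-3$ and $j$ has no two adjacent binary 1's, then $g\ge N-2+j$.

*Proof.* Take $m=N-2$. By (2),
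$$
w_2^{3j}\,w_3^{\,m-1-2j}=\binom{3j}{j}a^{m-1}w^{m-1}.
$$
The coefficient is odd, because adding $j$ to $2j$ produces no binary carry. So this product of $m-1+j$ characteristic classes is nonzero. Each factor vanishes on every chart, so any product of $g$ such factors vanishes. Hence $g\ge m+j$. $\square$

*Proof of b).* For $d=2$, use $w_2^{N-2}\ne0$ in the same way. For $d=3$, take $j=\lfloor(N-3)/2\rfloor$ in Proposition 1. $\square$

**Remark 2** The first values obtained in 3-$d$, valid for every $\Gamma$, are these.

| $N$ | 3 | 4 | 5 | 6 | 7 | 8 | 11 | 12 | 13 | 14 |
|---|---|---|---|---|---|---|---|---|---|---|
| Chart number | 1 | 2 | 4 | 5 | 7 | 8 | 13 | 14 | 16 | 17 |

**Remark 3** For $N=2^b+1$, Proposition 1 gives only about $4N/3$. Reaching $3N/2$ for all $N$ calls for an invariant that also detects even coefficients.

## 6 $(N,d)$ monopoles

Fix $d$ and let $N$ be large; bounded $N$ are absorbed into $C_d$. Implied constants depend only on $d$. We write $BP$ for Brown–Peterson cohomology at the prime 2, and $\operatorname{AF}$ for mod 2 Adams filtration (Appendix A).

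### 6.1 A test family of shapes

**Structure 1** Write $d=2k$ or $d=2k+3$. Let $m=2h$ be the largest even integer not exceeding $N-2$. Set
$$
A=(\mathbb{CP}^{m-1})^k\quad(d\text{ even}),\qquad A=(\mathbb{CP}^{m-1})^k\times P_m\quad(d\text{ odd}),
$$
so that $\dim A=d(m-1)$. Terms involving $P_m$ are to be omitted below when $d$ is even.

Represent a point of $A$ by unit vectors $\eta_1,\dots,\eta_k\in\mathbb C^m$ and by $(\zeta,y)$. Form the matrix whose rows are the $\operatorname{Re}\eta_j$ and $\operatorname{Im}\eta_j$, followed by the three rows of (1), all padded with zeros to length $n$. This construction is equivariant under $U(1)^k\times O(2)\subset SO(d)$.

Let $A^\circ$ be the open set on which the rank is at least $d-1$. Then $A^\circ$ maps to $\mathfrak B$, and the monopole pulls back to $L_1\oplus\dots\oplus L_k\oplus E_3$, where the $L_j$ are the Hopf line bundles.

**Structure 2** The bilinear products
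$$
\eta_j\cdot\eta_l\ \ (j\le l),\qquad\eta_j\cdot\bar\eta_l\ \ (j<l),\qquad(\eta_j\cdot\operatorname{Re}\zeta,\ \eta_j\cdot\operatorname{Im}\zeta,\ \eta_j\cdot y)
$$
form a section of the complex vector bundle
$$
\mathcal N=\bigoplus_{j\le l}L_jL_l\ \oplus\ \bigoplus_{j<l}L_j\bar L_l\ \oplus\ \bigoplus_jL_j\otimes_{\mathbb R}E_3 .
$$
On its zero set $Y$, the first $2k$ rows are nonzero, mutually orthogonal, and orthogonal to the last three. The last three have rank at least 2, by Sec 5.2. Therefore $Y\subset A^\circ$.

**Structure 3** In $BP^*(A)$, let $e$ be the Euler class of $\mathcal N$, let $t_j=c_1(L_j)$, and put
$$
\xi=\sum_jt_j^2+c_2(Q\otimes\mathbb C)+c_1(\det Q\otimes\mathbb C)^2 .
$$
The mod 2 reduction of $\xi$ is $\sum t_j^2+w^2+a^4$. On $A^\circ$ this equals $w_2^2$.

### 6.2 Two estimates of one filtration

**Proposition 2** For every $i$, $\operatorname{AF}(\xi^ie)\ge i-\lceil g/2\rceil+1$.

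*Proof.* Call the right-hand side $r$, and assume $r\ge1$. The class $w_2^2$ vanishes on the union of any two charts. So $A^\circ$ is covered by $\lceil g/2\rceil$ open sets on which $\xi$ reduces to zero. Lemma 1 gives $i$ such sets, with every point lying in at least $r$ of them.

Choose a finite polyhedral neighbourhood $K\subset A^\circ$ of $Y$. Subdivide it until every simplex lies in at least $r$ of the sets. Lemma 2 then applies to the subcomplexes that these sets contain. Thus $\xi^i|_K$ factors through $r$ successive maps that vanish on mod 2 homology.

Let $K'$ be the closure of $A\setminus K$. Our section has no zero on $K'$, so $e$ lifts to $A/K'$. Hence $\xi^ie$ is the pullback of the external product of $\xi^i|_K$ and this lift, along the diagonal
$$
A_+\longrightarrow K_+\wedge A/K'.
$$
The $r$ maps still vanish on homology after smashing with $A/K'$. $\square$

**Proposition 3** There is an $i=dm/4-O(\log N)$ for which $\operatorname{AF}(\xi^ie)=O(\log N)$.

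We use a consequence of Kummer's theorem. A multinomial coefficient with $b+1$ parts and total $M$ has 2-adic valuation at most $b\log_2M$.

*Proof for even $d$.* Suppose $\operatorname{AF}(\xi^ie)\ge r$. The image of this class in $H^*(A;\mathbb Z_{(2)})$ is then divisible by $2^r$. So, as polynomials,
$$
\xi^ie\in(2^r,t_1^m,\dots,t_k^m),\qquad\text{where}\quad e=2^k\prod_jt_j\prod_{j<l}(t_j^2-t_l^2).
$$
One divided derivative of $e$, of order $k^2$, equals $2^k$. By Lemma 6,
$$
2^k\xi^{\,i+k^2}\in(2^r,t_1^{m-k^2},\dots,t_k^{m-k^2}).
$$
Let $p$ be the largest integer with $2p<m-k^2$, and take $i=kp-k^2$. The coefficient of $\prod t_j^{2p}$ shows that $2^r$ divides $2^k(kp)!/(p!)^k$. Thus $r=O(\log N)$. $\square$

*Proof for odd $d$.* Put
$$
\kappa=k^2+6k,\qquad\Lambda=\lceil(k+1)\log_2(dN)\rceil,\qquad s'=h-1-\Lambda,\qquad s=\lfloor s'/2\rfloor .
$$
Let $p$ be the largest integer with $2p<m-\kappa$, and take $i=kp+s+s'-\kappa$. Then $\xi^ie$ has even degree $dm-O(\log N)$. By Lemma 3, it suffices to prove that $\xi^ie\ne0$. Suppose that it vanishes.

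*Step 1: pass to algebra.* Let $V\cong C_2\times C_2$ be the diagonal subgroup of $O(2)$, and pull back from $P_m$ to
$$
\tilde P=(S^{2m-1}\times S^{m-1})/V .
$$
Let $\alpha,\beta,\gamma$ be the first Chern classes of the complexified characters by which $V$ acts on $y$, $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$. Then $\gamma=\alpha+_F\beta$, where $F$ is the formal group law. By [18],
$$
BP^*(BV)=BP^*[[\alpha,\beta]]/([2](\alpha),[2](\beta)),
$$
which is concentrated in even degrees.

Put $\omega=\beta\gamma$. Up to homotopy, $\tilde P$ is an iterated sphere bundle of complex vector bundles over $BV$, with Euler classes $\alpha^h$ and $\omega^h$. The first Gysin sequence gives even cohomology $BP^*(BV)/(\alpha^h)$. The second then shows that $BP^*(BV)\to BP^*(\tilde P)$ has kernel $(\alpha^h,\omega^h)$. Each projective factor adjoins $t_j$, with $t_j^m=0$.

Mapping to the ring $D$ of Lemma 4, we obtain in $D[[t_1,\dots,t_k]]$
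$$
\xi^ie\in(\alpha^h,\omega^h,t_1^m,\dots,t_k^m),\qquad\xi=\sum_jt_j^2+\omega+\alpha^2 .
$$

*Step 2: remove $e$.* In this ring,
$$
e=\prod_{j\le l}(t_j+_Ft_l)\prod_{j<l}(t_j-_Ft_l)\prod_j(t_j+_F\alpha)(t_j+_F\beta)(t_j+_F\gamma).
$$
Modulo the maximal ideal of $D$, we have $[2](t)=t^4$. So $e$ reduces to a nonzero series of order $4k+k(k-1)+3k=\kappa$. Some divided derivative of $e$ of order $\kappa$ is therefore a unit. Lemma 6 gives
$$
\xi^{\,i+\kappa}\in(\alpha^h,\omega^h,t_1^{m-\kappa},\dots,t_k^{m-\kappa}).
$$

*Step 3: extract a coefficient.* Taking the coefficient of $\prod t_j^{2p}$, we find
$$
\sum_{l+l'=s+s'}M_l\,\alpha^{2l}\omega^{l'}\in(\alpha^h,\omega^h),\qquad M_l=\frac{(i+\kappa)!}{(p!)^k\,l!\,l'!}.
$$
The 2-adic valuation $\nu_l$ of $M_l$ is at most $\Lambda$. In $D$, the number 2 is a unit multiple of $\alpha\omega$. So the $l$-th term is a unit multiple of
$$
\alpha^{2l+\nu_l}\,\omega^{l'+\nu_l}.
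$$
These monomials are distinct, since the difference of the two exponents determines $l$. For $l=s$, both exponents are at most $s'+\Lambda=h-1$. This contradicts Lemma 5. $\square$

*Proof of Theorem 4 c).* Propositions 2 and 3 give $\lceil g/2\rceil\ge dm/4-O(\log N)$, and $m\ge N-3$. $\square$

## 7 Conclusion

### 7.1 Summary of results

The 3-body catalogue of [1] has fourteen members once completed, and it is the first case of a classification valid for all $N$ and $d$. Global sections are exceptional: for $N\ge4$, no model involving a relabelling has one. Every planar model is quantized, with invariant gauges governed by the exponent of $\Gamma^+$.

The alternative between one chart and two becomes a chart number growing like $dN/2$. It is independent of the model up to $O(\log N)$, and exactly so in the cases of Theorem 4 b).

### 7.2 Extension 1: oriented Grassmannians

For even $d$, the matrices over $Y$ have full rank. Shrinking $A^\circ$ to the full-rank locus, Sec 6 applies to the tautological bundle on the Grassmannian of oriented $d$-planes in $\mathbb R^n$. Its Lusternik–Schnirelmann category is therefore $dn/2-O(\log n)$, the upper bound following from simple connectivity. See [19] for lower bounds on this category by cup-length.

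### 7.3 Extension 2: remaining questions

For $d\ge3$, we have not found the exact chart number for every $N$, nor whether a logarithmic correction is necessary. We have also kept binary collisions in shape space. Deleting them preserves the upper bound, but our lower bounds do not address that problem.

## Appendix A Covers and Adams filtration

We use the following standard facts [20].

- A stable map that factors through $r$ successive maps vanishing on mod 2 homology has $\operatorname{AF}\ge r$. Composition does not lower $\operatorname{AF}$.
- In $\mathbb Z_{(2)}$-cohomology, $\operatorname{AF}\ge r$ means divisibility by $2^r$.
- $H^*(BP;\mathbb F_2)$ is the cyclic Steenrod module obtained by killing the Milnor operations $Q_0,Q_1,\dots$.
- For a finite complex $A$, nonzero classes of $BP^*(A)$ have finite filtration. The Adams $E_2$-term is the homology of $H^*(A;\mathbb F_2)[v_0,v_1,\dots]$ under $\sum v_jQ_j$, where $v_j$ has filtration 1 and degree $2-2^{j+1}$.

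**Lemma 1** (Ostrand's construction [12, 13].) Suppose a metrizable space is covered by $s$ open sets, on each of which a given cohomology class vanishes. For each $r\ge1$, it has $s+r-1$ such open sets with every point lying in at least $r$ of them.

*Proof.* Suppose the sets $W_l$ work for $r$. For each $r$-element index set $T$, consider the points lying in no $W_l$ with $l\notin T$. These form pairwise disjoint closed sets, each contained in some $W_l$. Enlarge them to disjoint open sets, each still contained in some $W_l$. Adding their union to the family gives the case $r+1$. $\square$

**Lemma 2** Let $K$ be a finite complex and $\xi\in BP^4(K)$. Suppose the mod 2 reduction of $\xi$ vanishes on subcomplexes $K_1,\dots,K_i$, and every point lies in at least $r$ of them. Then $\xi^i$ factors stably through $r$ successive maps that vanish on mod 2 homology.

*Proof.* For large $b$, represent $\xi$ by a cellular map $S^b\wedge K_+\to C$, where $C$ is the $(b+4)$-th space of the $\Omega$-spectrum $BP$. Use a mapping cylinder to make this an inclusion, and put $C_l=S^b\wedge K_{l+}$.

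In the stable range, the reduced cohomology of $C$ is generated over the Steenrod algebra by its fundamental class. That class vanishes on $C_l$. So $C_l\to C$ is zero on reduced mod 2 homology.

Let $F_q\subset C^{\wedge i}$ consist of the points whose $l$-th coordinate lies in $C_l$ for at least $q$ values of $l$. The suspended diagonal of $K$ lands in $F_r$. Hence $\xi^i$ factors through
$$
F_r\to F_{r-1}\to\dots\to F_0=C^{\wedge i}.
$$
It remains to show that each arrow vanishes on homology.

Work with reduced cellular chains over $\mathbb F_2$. The inclusion of $C_l$ is chain null-homotopic. Extend a null-homotopy linearly to an operator $\theta_l$ on the chains of $C$. Then $\phi_l=1+\partial\theta_l+\theta_l\partial$ is a chain map that kills the chains of $C_l$. The operator
$$
\Theta=\sum_l\phi_1\otimes\dots\otimes\phi_{l-1}\otimes\theta_l\otimes1\otimes\dots\otimes1
$$
is a chain homotopy from the identity to $\phi_1\otimes\dots\otimes\phi_i$. The latter map kills $F_q$ for $q\ge1$.

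In the $l$-th summand of $\Theta$, a factor lying in $C_j$ with $j\ne l$ is either killed or left unchanged. So $\Theta$ maps chains of $F_q$ to chains of $F_{q-1}$, and is a null-homotopy of that inclusion. $\square$

**Lemma 3** Let $A$ be as in Sec 6.1, with $d$ odd. A nonzero class in $BP^*(A)$ of even degree $\delta\ge(d-1)m$ has $\operatorname{AF}\le(\dim A-\delta)/2$.

*Proof.* We have $Q_0t_j=0$ and $Q_0(a^lw^{l'})=(l+l')a^{l+1}w^{l'}$. Since $m$ is even, the even-degree $Q_0$-homology is spanned by monomials in the $t_j$ and $w^2$. These have degree at most $2k(m-1)+2(m-2)$, which is less than $(d-1)m$.

Take a cycle $\sum x_Iv^I$ of degree $\delta$ and filtration $r>(\dim A-\delta)/2$ in the complex computing $E_2$. Each $x_I$ has even degree at least $\delta$. Each $v^I$ that occurs is divisible by $v_0$, since otherwise $\deg x_I\ge\delta+2r>\dim A$.

The $x_I$ of least degree are $Q_0$-cycles, so by the first paragraph they have the form $Q_0x_I'$. Adding the boundary of $\sum x_I'v^I/v_0$ raises that least degree. As $A$ is finite-dimensional, repetition shows that the cycle is a boundary. Thus $E_2$ vanishes in degree $\delta$ for all such $r$. $\square$

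## Appendix B Supporting Algebra

The next ring is Drinfeld's ring of level-2 structures [21]. We include a construction.

**Lemma 4** There is a homomorphism from $BP^*(BV)$ to a complete regular local ring $D$ with these properties.

- The elements $\alpha$ and $\omega=\beta\gamma$ form a regular sequence.
- The number 2 is a unit multiple of $\alpha\omega$.
- Modulo the maximal ideal, $\alpha,\beta,\gamma$ vanish and $[2](t)=t^4$.

*Proof.* Map $BP^*$ to $R=\mathbb Z_2[[u]]$, with $\mathbb Z_2$ the 2-adic integers, by sending the Araki generators $v_1,v_2$ to $u,1$ and the higher ones to 0. Then $[2](t)=2t+_Fut^2+_Ft^4$. Weierstrass preparation gives
$$
[2](t)=t\,(t^3-f_1t^2+f_2t-f_3)\cdot\text{unit},\qquad f_j\in(2,u).
$$
The coefficients of $t$ and $t^2$ show that 2 is a unit multiple of $f_3$, and that $(f_2,f_3)=(2,u)$.

Obtain $D$ by adjoining $\alpha,\beta,\gamma$ with elementary symmetric functions $f_1,f_2,f_3$. It is free of rank 6 over $R$, and is complete local of dimension 2, with maximal ideal $\mathfrak m$. Now $2,u\in(f_2,f_3)\subset\mathfrak m^2$, and so $\alpha+\beta+\gamma=f_1\in\mathfrak m^2$. Hence $\mathfrak m=(\alpha,\beta)$, making $D$ regular and thus a domain.

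The element $\alpha+_F\beta$ is a zero of $[2]$. Modulo $\mathfrak m^2$ it differs from $0$, $\alpha$ and $\beta$, so it equals $\gamma$. This gives the homomorphism. Finally, $(\alpha,\beta\gamma)$ is a system of parameters, hence a regular sequence, and $\alpha\omega=f_3$. $\square$

**Lemma 5** Suppose a finite sum of unit multiples of distinct monomials $\alpha^b\omega^c$ lies in $(\alpha^h,\omega^h)\subset D$. Then each monomial has $b\ge h$ or $c\ge h$.

*Proof.* Otherwise, choose one with $b,c<h$ and $b+c$ least. All the other monomials lie in $(\alpha^{b+1},\omega^{c+1})$, as do $\alpha^h$ and $\omega^h$. So $\alpha^b\omega^c$ lies in that ideal, which is impossible for a regular sequence. $\square$

**Lemma 6** Let $J$ be a finitely generated ideal of a commutative ring $R$, and put $I_m=(J,t_1^m,\dots,t_k^m)\subset R[[t_1,\dots,t_k]]$. Let $\partial^{[\lambda]}f$ be the divided derivative, that is, the coefficient of $z^\lambda$ in $f(t+z)$. If $\xi^ie\in I_m$ and $|\lambda|\le\min(i,m)$, then
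$$
\xi^{\,i+|\lambda|}\,\partial^{[\lambda]}e\in I_{m-|\lambda|}.
$$

*Proof.* The operator $\partial^{[\lambda]}$ maps $I_m$ into $I_{m-|\lambda|}$. Apply it to $\xi^ie$, expand by Leibniz's rule, and multiply by $\xi^{|\lambda|}$. One term is the desired expression. Every other term is a multiple of $\xi^{\,i+|\lambda'|}\partial^{[\lambda']}e$ with $|\lambda'|<|\lambda|$, and so lies in $I_{m-|\lambda|}$ by induction. $\square$
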